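\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bE}{\overline{E}}

\begin{document}

\title[Exact growth rate for linear systems]
{On the exact growth rate of surviving linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study growth models on the integer lattice generated by i.i.d.\ translation invariant random matrices with entries in $\{0\}\cup[1,\infty)$. Fukushima and Yoshida bounded their growth from below on the event of survival. We prove that the exponential growth rate exists and is nonrandom, with no assumption on spatial dependence, range or moments, and that a single open path attains the rate of the largest mass. This rate equals that of the total mass if the bonds have a spatial moment of some positive order, but not in general. For arbitrary nonnegative entries, the rate exists unless the lower limit is almost surely $-\infty$.
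\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Many models of a population in space evolve by multiplication with independent random matrices. Examples are the number of open paths in oriented percolation, the binary contact path process~\cite{Gri83}, and other linear systems~\cite[Chapter IX]{Lig85}, \cite{Yos08}. Fukushima and Yoshida~\cite{FY12} considered a class of such models in which the entries of each matrix may depend on each other arbitrarily. They found an open path along which the mass grows at least at an explicit exponential rate whenever the process survives. This leaves open whether the process has an exact growth rate, and how fast the mass can grow along one path. The subadditive ergodic theorem does not apply directly, because the process restarted from a given point may die out.

For supercritical oriented percolation, Garet, Gou\'er\'e and Marchand~\cite{GGM17} proved that the rate exists, and they extended this to certain linear stochastic evolutions. Their method uses the exponential estimates and the coupled zone of supercritical percolation, which are not available in the class of~\cite{FY12}. In this paper we show that the rate exists throughout that class, and we construct a path with the best possible rate.

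\subsection{Setting and main results}
Let $\N=\{0,1,\ldots\}$ and $\N^*=\{1,2,\ldots\}$. Let $B=(B_{x,y})_{x,y\in\Z^d}$ be a random matrix with entries in $[0,\infty)$ such that the law of $(B_{x+z,y+z})_{x,y}$ does not depend on $z\in\Z^d$. Given independent copies $B_1,B_2,\ldots$ of $B$, define the row vectors
\[
 M_n=(M_{n,x})_{x\in\Z^d}=\delta_oB_1\cdots B_n\in[0,\infty]^{\Z^d},\qquad n\in\N,
\]
where $o$ is the origin, $\delta_x$ is the unit mass at $x$ and $0\cdot\infty=0$. For a nonnegative vector $v$ we write $|v|=\sum_xv_x$ and $\|v\|_\infty=\sup_xv_x$. For a site $x$, $|x|$ is its maximum norm. A path $\Gamma$ is \emph{open} if $B_{n+1,\Gamma(n),\Gamma(n+1)}>0$ at each of its steps. Paths start from $\Gamma(0)=o$ unless stated otherwise. The survival event and its probability are
\[
 S=\{M_n\ne0\text{ for all }n\in\N\},\qquad\theta=P(S).
\]
The class studied in~\cite{FY12} is defined by the condition
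\begin{equation}\label{gap}
 B_{x,y}\in\{0\}\cup[1,\infty)\quad\text{for all }x,y\in\Z^d.
\end{equation}
The main theorem there states that, for $\delta>0$ and almost surely on $S$,
\begin{equation}\label{FY}
 \liminf_{n\to\infty}\frac1n\log|M_n|
 \ge\theta\sup_{x}P(B_{o,x}\ge1+\delta)\log(1+\delta),
\end{equation}
and that the bound holds along an open path up to an arbitrarily small loss. Our main result is the following.

\begin{thm}\label{main}
Suppose that \eqref{gap} holds and $\theta>0$. Then there are constants $0\le\lambda_*\le\lambda\le\infty$ and a random open path $\Gamma$ such that, almost surely on $S$,
\begin{gather}
 \lim_{n\to\infty}\frac1n\log|M_n|=\lambda,\label{total}\\
 \lim_{n\to\infty}\frac1n\log M_{n,\Gamma(n)}
 =\lim_{n\to\infty}\frac1n\log\|M_n\|_\infty=\lambda_*.\label{path}
\end{gather}
Moreover:
\begin{enumerate}
\item[(a)] $\lambda_*\ge\frac{\theta}{m}E[\log^+\|M_m\|_\infty]$ for every $m\in\N^*$.
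\item[(b)] $\lambda_*=\lambda$ provided that
\begin{equation}\label{moment}
 \sum_{x\in\Z^d}|x|^\alpha P(B_{o,x}>0)<\infty\quad\text{for some }\alpha>0.
\end{equation}
\end{enumerate}
\end{thm}

Part (a) with $m=1$ implies \eqref{FY}. It also leads to the same criterion for exponential growth as for the Galton--Watson process. The dichotomy in~\cite{FY12} involves all the products $B_1\cdots B_m$ and assumes finite range.

\begin{cor}\label{criterion}
Suppose that \eqref{gap} holds and $\theta>0$. If $E|M_1|>1$, then $\lambda_*>0$. Otherwise $\sup_n|M_n|<\infty$ almost surely.
\end{cor}

We deduce \eqref{total} and \eqref{path} from a result that does not need \eqref{gap}. When $\theta>0$, the hypothesis in each part is clearly also necessary for the conclusion.

\begin{thm}\label{general}
Let the entries of $B$ be arbitrary in $[0,\infty)$.
\begin{enumerate}
\item[(a)] Let $Z_n=|M_n|$ for all $n$, or $Z_n=\|M_n\|_\infty$ for all $n$. Suppose that $\liminf_n\frac1n\log Z_n>-\infty$ with positive probability. Then $\frac1n\log Z_n$ converges almost surely on $S$ to a constant in $(-\infty,\infty]$.
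\item[(b)] Suppose that, on an event of positive probability, there is a random open path $\pi$ with $\liminf_n\frac1n\log M_{n,\pi(n)}>-\infty$. Then there are a random open path $\Gamma$ and a constant $\lambda_*\in(-\infty,\infty]$ such that \eqref{path} holds almost surely on $S$.
\end{enumerate}
\end{thm}

\begin{rem}
Three examples in Subsection~\ref{examples} show the limits of these statements. First, for every value of $\theta$, the factor $\theta$ in Theorem~\ref{main}(a) with $m=1$ is the best possible. Second, $\lambda_*<\lambda$ can occur, even if \eqref{moment} holds with $\alpha$ replaced by $(\log\log|x|)^{-3}$ for large $|x|$. Third, without the hypothesis of Theorem~\ref{general}(a) the limit may fail to exist in $[-\infty,\infty]$, even if $0<|M_1|\le1$. Thus the Furstenberg--Kesten theorem~\cite{FK60} has no unconditional analogue here.
\end{rem}

\begin{rem}
For oriented percolation, Lacoin~\cite{Lac12} showed that the upper limit in \eqref{total} is nonrandom. Finer results are also known for that model: directional limits~\cite{GGM17}, and rates of convergence and continuity in the parameter~\cite{FJ22}. We do not address these. When $B$ is a random multiple of the identity, Theorem~\ref{general}(a) follows from Kesten's theorem on normalized random walks~\cite{Kes70}.
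\end{rem}

\section{Proofs of the main results}
Let $Z_n$ be one of the two quantities in Theorem~\ref{general}(a), and put
\[
 \lambda_Z=\operatorname*{ess\,sup}\ \limsup_{n\to\infty}\frac1n\log Z_n.
\]
A rate $b<\lambda_Z$ is a priori reached only along a sparse random sequence of times. We first show that it is reached with high probability at every fixed large time. This uses a covering argument in the manner of the proofs of the subadditive ergodic theorem in~\cite{KW82,Ste89}. We then join long blocks by a backtracking algorithm adapted from~\cite{FY12}. Its regeneration structure goes back to Kuczek~\cite{Kuc89}, and a randomized version appears in~\cite{BCDG13}. The new point is that after backtracking we collect the growth over the whole elapsed time, so that failed attempts cost nothing.

We fix some notation. Let $\omega=\{B_n\}_{n\in\N^*}$ and $\cF_n=\sigma[B_1,\ldots,B_n]$. For a function $F$ of $\omega$, let $F^{(n,x)}$ be its value on the shifted matrices $\{(B_{n+k,x+y,x+z})_{y,z}\}_{k\in\N^*}$. An event $D$ \emph{occurs at} $(n,x)$ if $1_D^{(n,x)}=1$. If $x$ is $\cF_n$-measurable, the shifted matrices are independent of $\cF_n$ and have the law of $\omega$. All choices below are made measurably, using a fixed enumeration of $\Z^d$.

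Call a vector $\mu\in[0,\infty)^{\Z^d}$ \emph{admissible} if its support is finite (when $Z_n=|M_n|$), or has at most one site (when $Z_n=\|M_n\|_\infty$). In both cases $Z_n$ is the supremum of $|\mu|$ over admissible $\mu\le M_n$. Since $M_{n+k,y}=\sum_xM_{n,x}M^{(n,x)}_{k,y-x}$, every such $\mu$ satisfies
\begin{equation}\label{super}
 Z_{n+k}\ge\sum_x\mu_xZ_k^{(n,x)},\qquad k\in\N.
\end{equation}
We shall also use the elementary fact that
\begin{equation}\label{reverse}
 0\le X\le1\text{ and }E[X]\ge a\quad\text{imply}\quad P(X\ge a/2)\ge a/2,
\end{equation}
and the following standard lemma.

\begin{lem}\label{levy}
Let $\{\cH_n\}$ be a filtration, $H_n\in\cH_n$ and $D_n\in\sigma[\bigcup_k\cH_k]$. Suppose that $P(D_n\mid\cH_n)\ge c1_{H_n}$ for a constant $c>0$. Then almost surely, if infinitely many $H_n$ occur, so do infinitely many $D_n$.
\end{lem}
\begin{proof}
For $n\ge k$ we have $P(\bigcup_{l\ge k}D_l\mid\cH_n)\ge c1_{H_n}$. By L\'evy's zero-one law, the left-hand side converges to the indicator of $\bigcup_{l\ge k}D_l$.
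\end{proof}

Let $P(D)>0$ and let $I\subset\N$ be infinite. Applying the lemma at the first occupied site at each time in $I$, we see that almost surely on $S$,
\begin{equation}\label{restart}
 D\text{ occurs at some }(n,x)\text{ with }n\in I\text{ and }M_{n,x}>0.
\end{equation}

\subsection{A lower bound in probability}
Let $S'=\{Z_n\ge1\text{ for all }n\in\N\}$.

\begin{prop}\label{inprob}
If $P(S')>0$ and $0<b<\lambda_Z$, then
\[
 \lim_{N\to\infty}P\big(S'\cap\{Z_N\le e^{bN}\}\big)=0.
\]
\end{prop}
\begin{proof}
Let $a=P(S')$ and fix $b<b_1<b_2<b_3<\lambda_Z$. We work with the nondecreasing process $\uZ_n=\inf_{k\ge n}Z_k$ and the events $G_k=\{\uZ_k\ge e^{b_2k}\}$. For a nonzero admissible $\cF_s$-measurable vector $\mu_s$ and an event $D$, put
\[
 \mu_s[D]=\frac1{|\mu_s|}\sum_x\mu_{s,x}1_D^{(s,x)},
 \quad\text{so that}\quad E\big[\mu_s[D]\,\big|\,\cF_s\big]=P(D).
\]

We first claim that infinitely many $G_k$ occur almost surely on $S$. The event $\{\limsup_n\frac1n\log Z_n>b_3\}$ has positive probability, so it holds almost surely on $S$ by \eqref{restart} and \eqref{super}. On $\{Z_s>e^{b_3s}\}$, choose an admissible $\mu_s\le M_s$ with $|\mu_s|\ge e^{b_3s}$. By \eqref{reverse}, $\mu_s[S']\ge a/2$ with conditional probability at least $a/2$. In that case $\uZ_s\ge\frac a2e^{b_3s}$ by \eqref{super}. The claim now follows from Lemma~\ref{levy}.

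Take $\epsilon>0$ with $(1+\epsilon)b<b_1$. Write $S'_r=\{Z_n\ge1\text{ for }n\le r\}$ and $G=\bigcup_{k=K}^{K'}G_k$. We choose the positive integers $J$, $r$, $K$ and $K'$ in this order so that
\begin{gather*}
 (1-a/2)^J\le\epsilon,\qquad P(S'_r\setminus S')\le\frac{a\epsilon}{8J},\\
 K\ge2\vee\frac{Jr}{\epsilon},\qquad\frac a{8k^2}e^{b_2k}\ge e^{b_1k}\text{ for }k\ge K,
 \qquad P(S'\setminus G)\le\frac{a\epsilon}{8J}.
\end{gather*}
The last choice is possible by the claim.

Now fix $N$. For each $s$, choose anew an admissible $\cF_s$-measurable $\mu_s\le M_s$ with $|\mu_s|\ge\frac12(Z_s\wedge e^{bN})$ if $Z_s>0$, and put $\mu_s=\delta_o$ otherwise. Call a time $t$ \emph{idle} if $\mu_s[G]<a/4$ for all $s\in\{t,t+r,\ldots,t+(J-1)r\}$. If $t$ is idle, then either $\mu_s[S'_r]<a/2$ for all these $s$, or $\mu_s[S'_r\setminus G]>a/4$ for one of them. Since $\mu_s[S'_r]$ is $\cF_{s+r}$-measurable, \eqref{reverse} and Markov's inequality give
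\begin{equation}\label{idle}
 P(t\text{ is idle})\le(1-a/2)^J+\frac{4J}{a}P(S'_r\setminus G)\le2\epsilon.
\end{equation}

Suppose that $S'\cap\{Z_N\le e^{bN}\}$ occurs, and let $t\le N':=N-Jr-K'$ be a time which is not idle. As $\sum_{k\ge2}k^{-2}<1$, there are $s\in[t,t+Jr]$ and $k\in[K,K']$ with $\mu_s[G_k]\ge a/(4k^2)$. Put $t'=s+k$, so that $t<t'\le N$ and $t'-t\le(1+\epsilon)k$. By \eqref{super},
\[
 \uZ_{t'}\ge\frac a{4k^2}e^{b_2k}|\mu_s|\ge e^{b_1k}(Z_s\wedge e^{bN})
 \ge\exp\Big(\frac{b_1(t'-t)}{1+\epsilon}\Big)\uZ_t,
\]
where we used $\uZ_t\le Z_s$ and $\uZ_t\le Z_N\le e^{bN}$.

Start from time $0$. Move from $t$ to $t+1$ if $t$ is idle and to $t'$ otherwise, until $N'$ is exceeded. Let $\nu$ be the number of idle times in $[0,N']$. Since $\uZ$ is nondecreasing and $\uZ_0=1$, we obtain
\[
 bN\ge\log\uZ_N\ge\frac{b_1}{1+\epsilon}(N'-\nu).
\]
On the other hand, $E[\nu]\le2\epsilon N$ by \eqref{idle}. Markov's inequality therefore yields
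\[
 \limsup_{N\to\infty}P\big(S'\cap\{Z_N\le e^{bN}\}\big)\le\frac{2\epsilon}{1-(1+\epsilon)b/b_1},
\]
and we let $\epsilon\downarrow0$.
\end{proof}

\subsection{Construction of the path}
Let $A_n\in\cF_n$ be decreasing events such that $A=\bigcap_nA_n$ has probability $a>0$. Fix a block length $m\in\N^*$. A \emph{rule} is a sequence $\{V_j\}_{j\in\N^*}$ of finitely supported random vectors in $[0,\infty)^{\Z^d}$ such that $V_j$ is $\cF_{jm}$-measurable and
\[
 V_j\le M_{jm},\qquad|V_j|\ge1\text{ on }A_{jm},\qquad V_j=0\text{ outside }A_{jm}.
\]
Let $U_1,U_2,\ldots$ be independent uniform random variables on $[0,1]$, independent of $\omega$. We define sites $\gamma(n)$, attached to the times $nm$, and sets $\Sigma_n\subset\{0,\ldots,n\}$ of indices to which we may still return. We abbreviate $V[k,n]=V_{n-k}^{(km,\gamma(k))}$.
\begin{enumerate}
\item[(i)] Put $\gamma(0)=o$ and $\Sigma_0=\{0\}$.
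\item[(ii)] If $V[k,n]\neq0$ for some $k\in\Sigma_{n-1}$, take the largest such $k$. Use $U_n$ to sample a site $y$ from $V[k,n]/|V[k,n]|$, by inverting the distribution function. Put $\gamma(n)=\gamma(k)+y$ and $\Sigma_n=(\Sigma_{n-1}\cap[0,k])\cup\{n\}$.
\item[(iii)] If there is no such $k$, put $\gamma(n)=o$ and $\Sigma_n=\{n\}$.
\end{enumerate}
The first $n$ steps are measurable with respect to $\cG_n=\cF_{nm}\vee\sigma[U_1,\ldots,U_n]$. Let $\Theta_k$ consist of the matrices shifted by $(km,\gamma(k))$ together with $\{U_{k+i}\}_{i\in\N^*}$. It is independent of $\cG_k$ and has the same law as the original data.

An index which has been removed never returns, and (ii) does not look below $k$ unless it removes $k$. Hence, by induction on $n\ge k$, we have $k\in\Sigma_n$ if and only if $0\in\Sigma_{n-k}\circ\Theta_k$, and in that case
\begin{equation}\label{local}
 \Sigma_n=\Sigma_k\cup(k+\Sigma_{n-k}\circ\Theta_k),\qquad
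 \gamma(n)=\gamma(k)+\gamma(n-k)\circ\Theta_k.
\end{equation}
Call $k$ \emph{permanent} if $k\in\Sigma_n$ for all $n\ge k$, and let $\cR$ be the event that $0$ is permanent. Then $k$ is permanent if and only if $\Theta_k\in\cR$, and
\[
 A\subset\cR\subset\{0\in\Sigma_1\}=A_m.
\]
Write $\bP=P(\,\cdot\mid\cR)$, and on $\cR$ let $0=\tau_0<\tau_1<\cdots$ be the permanent indices.

\begin{prop}\label{renewal}
Under $\bP$ there are infinitely many permanent indices, the pairs $(\tau_i-\tau_{i-1},V[\tau_{i-1},\tau_i])$, $i\in\N^*$, are i.i.d., and $\bE[\tau_1]\le1/a$. Moreover, $u_n:=\bP(n\text{ is permanent})$ lies in $[a,P(A_m)]$ for all $n\in\N^*$.
\end{prop}
\begin{proof}
If $n$ is permanent, then by \eqref{local} the set of permanent indices in $[0,n]$ is $\Sigma_n$. Therefore
\begin{align*}
 \cR\cap\{n\text{ is permanent}\}&=\{0\in\Sigma_n\}\cap\{\Theta_n\in\cR\},\\
 \cR\cap\{\tau_1=n\}&=\{\Sigma_n=\{0,n\}\}\cap\{\Theta_n\in\cR\}.
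\end{align*}
The first identity gives $u_n=P(0\in\Sigma_n)$. This lies in $[a,P(A_m)]$ and decreases to $P(\cR)$. The second gives, for $F\in\cG_n$ and any event $D$,
\begin{equation}\label{factor}
 \bP(\tau_1=n,\,F,\,\Theta_n\in D)=P(\Sigma_n=\{0,n\},\,F)\,\bP(D).
\end{equation}
By \eqref{local}, the construction after $\tau_1$ is the one built from $\Theta_{\tau_1}$. Iterating \eqref{factor} shows that the pairs form a possibly terminating i.i.d.\ sequence. It does not terminate, because $\sum_nu_n=\infty$. The elementary renewal theorem gives $1/\bE[\tau_1]=\lim_nu_n\ge a$.
\end{proof}

A \emph{link} of $\Sigma_n$ is a pair $k<l$ of consecutive elements of $\Sigma_n$, and its length is $l-k$. Let $W_n$ be the product of $|V[k,l]|$ over the links of $\Sigma_n$. The next lemma compares it with the mass of the process.

\begin{lem}\label{sampling}
For all $n\in\N^*$ and $y\in\Z^d$,
\begin{equation}\label{importance}
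 E[W_n;\,0\in\Sigma_n,\,\gamma(n)=y\mid\omega]\le2^nM_{nm,y}.
\end{equation}
If each $V_j$ is supported on at most one site, then $\gamma$ depends only on $\omega$, and $W_n\le M_{nm,\gamma(n)}$ whenever $0\in\Sigma_n$.
\end{lem}
\begin{proof}
Fix $0=k_0<\cdots<k_p=n$ and sites $o=x_0,x_1,\ldots,x_p=y$. Put $v^i=V^{(k_{i-1}m,x_{i-1})}_{k_i-k_{i-1}}$, which depends only on $\omega$. If $\Sigma_n=\{k_0,\ldots,k_p\}$ and $\gamma(k_i)=x_i$ for all $i$, then each $U_{k_i}$ selects $x_i-x_{i-1}$ from $v^i/|v^i|$, and $W_n=\prod_i|v^i|$. So this event contributes at most $\prod_iv^i_{x_i-x_{i-1}}$ to the left-hand side of \eqref{importance}. Since $V_j\le M_{jm}$, the sum of these products over $x_1,\ldots,x_{p-1}$ is at most $M_{nm,y}$. There are at most $2^n$ choices of $\{k_i\}$, which proves \eqref{importance}. For one-site vectors the sampling is deterministic and $W_n=\prod_iv^i_{x_i-x_{i-1}}$, which gives the last assertion.
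\end{proof}

\subsection{Law of large numbers for good links}
Fix $b>0$. Call a link $k<l$ \emph{good} if $|V[k,l]|\ge e^{b(l-k)m}$, and \emph{bad} otherwise. Let $\beta_n$ be the total length of the bad links of $\Sigma_n$. In the rest of this section, $J$ is an integer such that
\[
 \sum_{j>J}ja(1-a)^{j-1}<J^{-2}.
\]
All sufficiently large integers have this property.

\begin{prop}\label{LLN}
Suppose that for each $m$ a rule is given, with the same events $A_n$, and that
\begin{equation}\label{likely}
 \lim_{m\to\infty}P\big(A\cap\{|V_j|<e^{bjm}\}\big)=0\quad\text{for }j=1,\ldots,J.
\end{equation}
If $m$ is large enough, then almost surely on $A$, for all large $n$,
\begin{equation}\label{Wlower}
 \beta_n\le n/J^2\quad\text{and}\quad W_n\ge\exp\big(b(1-J^{-2})nm\big).
\end{equation}
\end{prop}
\begin{proof}
Let $m\to\infty$. By Proposition~\ref{renewal}, $u_j\to a$ for every $j\in\N^*$. The probabilities $f_j=\bP(\tau_1=j)$ satisfy the renewal equation $f_j=u_j-\sum_{i=1}^{j-1}f_iu_{j-i}$, so $f_j\to a(1-a)^{j-1}$ by induction. Since $\cR\subset A_m$, we also have, for $j\le J$,
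\[
 \bP(|V_j|<e^{bjm})\le\frac1a\Big(P(A_m\setminus A)+P\big(A\cap\{|V_j|<e^{bjm}\}\big)\Big)\to0.
\]
Together with $\bE[\tau_1]\le1/a=\sum_{j\ge1}ja(1-a)^{j-1}$, this gives
\[
 \limsup_{m\to\infty}\bE[\tau_1;\text{ the link }0<\tau_1\text{ is bad}]
 \le\frac1a-\sum_{j\le J}ja(1-a)^{j-1}<J^{-2}.
\]
Fix $m$ for which this expectation is less than $J^{-2}$. If $\tau_i\le n<\tau_{i+1}$, then $i\le n$ and $\Sigma_n\cap[0,\tau_i]=\{\tau_0,\ldots,\tau_i\}$. Hence
\[
 \beta_n\le\sum_{l=1}^i(\tau_l-\tau_{l-1})1_{\{\tau_{l-1}<\tau_l\text{ is bad}\}}+(\tau_{i+1}-\tau_i).
\]
The last term is $o(i)$ almost surely, since $\bE[\tau_1]<\infty$. The strong law of large numbers gives the first bound in \eqref{Wlower} almost surely on $\cR\supset A$. The second follows, because every link contributes a factor at least $1$ to $W_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Multiplying $B$ by a constant $c>0$ adds $\log c$ to all the rates and does not change the open paths. We use this to normalize $B$.

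\begin{proof}[Proof of {\rm(a)}]
We may assume that $P(Z_n\ge2^n\text{ for all }n)>0$. Then $\lambda_Z>0$, and the events $A_n=\{Z_k>1\text{ for }1\le k\le n\}$ satisfy $a>0$ and $A\subset S'$. Let $0<b<\lambda_Z$. On $A_{jm}$, let $V_j\le M_{jm}$ be an admissible vector with $|V_j|=e^{bjm}$ if $Z_{jm}>e^{bjm}$, and with $|V_j|=1$ otherwise. Then \eqref{likely} holds by Proposition~\ref{inprob}.

Almost surely on $A$, we have $W_n\le3^nZ_{nm}$ for all large $n$. For $Z_n=|M_n|$, this follows by summing \eqref{importance} over $y$ and using Markov's inequality and the Borel--Cantelli lemma, conditionally on $\omega$. For $Z_n=\|M_n\|_\infty$, it follows from the last assertion of Lemma~\ref{sampling}. So by Proposition~\ref{LLN}, for large $m$, the event
\[
 D=\Big\{\liminf_{n\to\infty}\frac1{nm}\log Z_{nm}\ge b(1-J^{-2})-\frac{\log3}m\Big\}
\]
has positive probability. Apply \eqref{restart} with $I$ equal to each residue class modulo $m$ in turn. By \eqref{super}, almost surely on $S$,
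\[
 \liminf_{n\to\infty}\frac1n\log Z_n\ge b(1-J^{-2})-\frac{\log3}m.
\]
Let $m\to\infty$, $J\to\infty$ and $b\uparrow\lambda_Z$. By the definition of $\lambda_Z$, we conclude that $\frac1n\log Z_n\to\lambda_Z$ almost surely on $S$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $Z_n=\|M_n\|_\infty$ and $\lambda_*=\lambda_Z$. We may assume that, with positive probability, $M_{n,\pi(n)}\ge2^n$ for all $n$. Then (a) applies and $\lambda_*>0$. Say that $(n,y)$ is \emph{$h$-accessible} if it is the endpoint of an open path at all of whose points $(k,x)$ we have $M_{k,x}\ge h$. Every occupied point is $h$-accessible for some $h>0$. Let $A_n$ be the event that some $(n,y)$ is $1$-accessible. These events decrease, $a>0$ and $A\subset S'$.

We first construct almost optimal paths. Let $0<b<\lambda_*$ and $h\in(0,1]$. On $A_{jm}$, put $V_j=e^{bjm}\delta_y$ for the first $y$ such that $(jm,y)$ is $h$-accessible and $M_{jm,y}\ge e^{bjm}$. If there is none, put $V_j=\delta_y$ for the first $y$ such that $(jm,y)$ is $1$-accessible. Choose $h=h(m)$ so small that
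\[
 P\big(A\cap\{Z_{jm}>e^{bjm}>|V_j|\}\big)\le1/m\quad\text{for }j\le J.
\]
Then \eqref{likely} holds by Proposition~\ref{inprob}. Fix a large $m$. On $A$, join the points $(\tau_im,\gamma(\tau_i))$ by the paths given by accessibility. By Lemma~\ref{sampling}, the resulting open path $\Gamma'$ satisfies
\[
 M_{n,\Gamma'(n)}\ge hW_{\tau_i}\quad\text{for }\tau_im\le n\le\tau_{i+1}m.
\]
Since $\tau_{i+1}/\tau_i\to1$, \eqref{Wlower} shows that $\liminf_n\frac1n\log M_{n,\Gamma'(n)}\ge b(1-J^{-2})$ almost surely on $A$. Moreover, let $D\subset A$ have positive probability. By Lemma~\ref{levy}, $D$ occurs at $(nm,\gamma(n))$ for infinitely many $n$. These indices are permanent because $A\subset\cR$. So $D$ occurs at infinitely many points of $\Gamma'$.

Now take $0<b_1<b_2<\cdots$ tending to $\lambda_*$. By the above, there are open paths $\Gamma_l$ with
\begin{equation}\label{almost}
 \liminf_{n\to\infty}\frac1n\log M_{n,\Gamma_l(n)}>b_l\quad\text{almost surely on }A.
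\end{equation}
Choose constants $c_l$ such that
\[
 D_l=A\cap\{\log M_{n,\Gamma_l(n)}\ge b_ln-c_l\text{ for all }n\in\N\}
\]
has positive probability. Almost surely on $A$, the event $D_{l+1}$ occurs at infinitely many points of $\Gamma_l$. Outside a null set, these statements hold for all $l$ and all shifts $(n,x)$ simultaneously.

We define $\Gamma$ on $S$ as follows. By \eqref{restart}, we can follow an open path to a point $(n_1,x_1)$ at which $A$ occurs. Having reached a point $(n_l,x_l)$ at which $A$ occurs, follow the path $n\mapsto x_l+\Gamma_l^{(n_l,x_l)}(n-n_l)$. Stop at the first later point $(n_{l+1},x_{l+1})$ at which $D_{l+1}$ occurs and
\[
 \log M_{n_{l+1},x_{l+1}}\ge b_ln_{l+1}+c_{l+1}.
\]
Such a point exists, because by \eqref{almost} this inequality holds at all sufficiently late points of the path. For $n_{l+1}\le n\le n_{l+2}$ we get
\[
 \log M_{n,\Gamma(n)}\ge b_ln_{l+1}+c_{l+1}+b_{l+1}(n-n_{l+1})-c_{l+1}\ge b_ln.
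\]
As $M_{n,\Gamma(n)}\le Z_n$, this proves \eqref{path}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{criterion}}
\begin{proof}[Proof of Theorem~\ref{main}]
Repeated use of \eqref{restart} with $D=S$ and $I=\N^*$ produces an infinite open path almost surely on $S$. By \eqref{gap}, the mass along it is at least $1$. Hence \eqref{total} and \eqref{path} follow from Theorem~\ref{general}, and $\lambda_*\ge0$. For the remaining assertions we take $A_n=\{M_n\ne0\}$, so that $A=S=S'$ and $a=\theta$. On $A_{jm}$, let $y_j$ be the first site with $M_{jm,y_j}\ge1$.

(a) Let $\epsilon\in(0,1)$ and $v=1\vee\big((1-\epsilon)(\|M_m\|_\infty\wedge\epsilon^{-1})\big)$. On $A_m$, put $V_1=v\delta_y$ for the first $y$ with $M_{m,y}\ge v$. For $j\ge2$, put $V_j=\delta_{y_j}$ on $A_{jm}$. By Lemma~\ref{sampling}, $\|M_{\tau_im}\|_\infty\ge W_{\tau_i}$. Proposition~\ref{renewal}, the strong law of large numbers and \eqref{factor} with $n=1$ give
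\[
 m\lambda_*\ge\frac{\bE[\log v;\,\tau_1=1]}{\bE[\tau_1]}\ge\theta E[\log v;\,A_m].
\]
Let $\epsilon\downarrow0$ and use monotone convergence.

(b) We may assume that $\lambda>0$. Let $0<b<\lambda$ and
\[
 \kappa=\sum_x(1+|x|)^\alpha P(B_{o,x}>0)<\infty.
\]
A union bound over paths, together with $1+|x+y|\le(1+|x|)(1+|y|)$, gives $\sum_x(1+|x|)^\alpha P(M_{n,x}>0)\le\kappa^n$. Fix $L>1$ with $L^\alpha>\kappa$. Then $M_n$ is supported in $\{|x|\le L^n\}$ with probability tending to one.

If $j\le J$ and $\sum_{|x|\le L^{Jm}}M_{jm,x}\ge e^{bjm}$, let $V_j\le M_{jm}$ be a vector of mass $e^{bjm}$ supported in $\{|x|\le L^{Jm}\}$. In all other cases, put $V_j=\delta_{y_j}$ on $A_{jm}$. Then \eqref{likely} holds by the choice of $L$ and Proposition~\ref{inprob} with $Z_n=|M_n|$.

Fix $\omega$, and let us count the possible values of $\gamma(n)$ on the event $H_n=\{0\in\Sigma_n,\,\beta_n\le n/J^2\}$. There are at most $3^n$ ways to choose $\Sigma_n$ and to declare its links good or bad. Fix one of them. The endpoint of a bad link is determined by its starting point. The good links form at most $1+n/J^2$ maximal runs. From a given starting point, a run of $\ell$ good links can end in at most $(2\ell L^{Jm}+1)^d\le(3^\ell L^{Jm})^d$ sites. So on $H_n$ the number of possible values of $\gamma(n)$ is at most
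\[
 Q_n=3^{(d+1)n}L^{dJm(1+n/J^2)}.
\]
By \eqref{importance}, $E[W_n;H_n\mid\omega]\le2^nQ_n\|M_{nm}\|_\infty$. Hence, by the Borel--Cantelli lemma, $W_n1_{H_n}\le3^nQ_n\|M_{nm}\|_\infty$ for all large $n$, almost surely on $S$. For large $m$, Proposition~\ref{LLN} now yields
\[
 \lambda_*\ge b(1-J^{-2})-\frac{(d+2)\log3}m-\frac{d\log L}J.
\]
Let $m\to\infty$, $J\to\infty$ and $b\uparrow\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
If $E|M_1|\le1$, then $|M_n|$ is a nonnegative supermartingale, so it is almost surely bounded. If $E|M_1|>1$, choose $r\in\N$ and $c>1$ with $\sum_{|x|\le r}E[B_{o,x}]\ge c$. For large $m$,
\[
 \sum_{|x|\le rm}E[M_{m,x}]\ge c^m>(2rm+1)^d.
\]
Thus $P(\|M_m\|_\infty>1)>0$, and $\lambda_*>0$ by Theorem~\ref{main}(a).
\end{proof}

\section{Applications and examples}
\subsection{Linear stochastic evolution and its dual}
A linear stochastic evolution~\cite{Yos08} is generated by matrices of finite range with independent columns. For its dual, the rows are independent. In both cases \eqref{moment} is automatic. So if \eqref{gap} holds and $\theta>0$, the total mass has a nonrandom growth rate $\lambda$ on survival, and one open path attains it. This covers site and bond oriented percolation and both time discretizations of the binary contact path process in~\cite{FY12}. By linearity, the rate is the same for every finitely supported initial state. If $E|M_1|<\infty$, then also
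\[
 \lambda=\lim_{n\to\infty}\frac1{\theta n}E[\log^+|M_n|].
\]
Indeed, $\frac1n\log^+|M_n|\to\lambda1_S$ almost surely, and this sequence is uniformly integrable because $E[|M_n|^{1/n}]\le E|M_1|$.

Without \eqref{gap}, both parts of Theorem~\ref{general} apply as soon as the system generated by $B_{x,y}1_{\{B_{x,y}\ge\epsilon\}}$ survives with positive probability for some $\epsilon>0$. An example is the directed polymer with i.i.d.\ nonnegative site weights, when the probability of a positive weight exceeds the threshold of oriented site percolation. No moment of the weights or of their logarithms is needed.

\subsection{Continuous time process}
Let $K=(K_x)_{x\in\Z^d}$ be a random vector with entries in $\{0\}\cup[1,\infty)$ which vanish for $|x|>r_K$, where $r_K\in\N$ is a constant. Each site carries an independent Poisson clock of rate one. When the clock at $z$ rings, a fresh copy of $K$ is drawn. Then $Y_z$ is replaced by $K_oY_z$ and, simultaneously, $Y_x$ is replaced by $Y_x+K_{x-z}Y_z$ for $x\ne z$. In the dual process only $Y_z$ changes, and it becomes $\sum_yK_{y-z}Y_y$. A criterion for exponential growth of these processes is given in~\cite{FY12}. We show that they have an exact rate.

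\begin{thm}
Let $\{Y_t\}_{t\ge0}$ be either process, started from $\delta_o$, and suppose that it survives with positive probability. Then $\frac1t\log|Y_t|$ converges to a constant in $[0,\infty]$ almost surely on survival.
\end{thm}
\begin{proof}
Let $B_{n+1,x,y}$ be the mass at $(n+1,y)$ produced by a unit mass at $(n,x)$. Then \eqref{gap} holds and $Y_n=M_n$. If $B_{1,o,x}>0$, then $o$ is joined to $x$ by a chain of steps of length at most $r_K$, made at successive clock rings in $[0,1]$. The expected number of such chains from $o$ with $\ell$ steps is at most $(2r_K+1)^{d\ell}/\ell!$. So \eqref{moment} holds and $\lambda_*=\lambda$.

For $t\in[n,n+1]$, the process restarted from $(n,\Gamma(n))$ is alive at time $t$. Hence $|Y_t|\ge M_{n,\Gamma(n)}$, and the lower limit is at least $\lambda$.

For the upper limit, suppose $\lambda<b<\infty$ and put $\sigma_n=\inf\{t\ge n:|Y_t|>e^{bn}\}\wedge(n+1)$. The mass at a site can decrease only when its own clock rings. On $\{\sigma_n<n+1\}$, the fraction of $Y_{\sigma_n}$ on sites with no ring in $(\sigma_n,n+1]$ has conditional mean at least $1/e$. By \eqref{reverse}, we then have $|Y_{n+1}|\ge e^{bn}/(2e)$ with conditional probability at least $1/(2e)$. By \eqref{total}, this inequality holds only finitely often. Lemma~\ref{levy}, with $\cH_n$ the history up to $\sigma_n$, shows that $\sigma_n=n+1$ for all large $n$. So the upper limit is at most $b$.
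\end{proof}

\subsection{Sharpness of the results}\label{examples}
In the following examples $d=1$.

\medskip\noindent
{\it Example 1.} (The factor $\theta$ is optimal):
Given $\theta_0\in(0,1]$, choose $r\in\N^*$ and $p\in(0,1]$ with $p+(1-p)/r=\theta_0$. Let $w>1$, let $U$ be a uniform residue class modulo $r$, and put
\[
 B_{x,y}=u(x)v(y)1_{\{0\le y-x<r\}}.
\]
Here, independently of $U$, we take $(u,v)=(1,\,1+(w-1)1_U)$ with probability $p$, and $(u,v)=(1_U,\,1)$ otherwise. Then $E[\log^+\|M_1\|_\infty]=p\log w$. With $\langle f,g\rangle=\sum_{x=1}^rf(x)g(x)$, summing over residue classes gives
\[
 |M_n|=u_1(o)\,\langle v_n,1\rangle\prod_{k=1}^{n-1}\langle v_k,u_{k+1}\rangle.
\]
All the brackets are at least $1$, so $\theta=P(u(o)=1)=\theta_0$. We always have $\langle v_k,u_{k+1}\rangle\le rw$. This bracket is at most $r$ unless $v_k\not\equiv1$ and $u_{k+1}=1$ on $U_k$, which has probability $p\theta$. By the law of large numbers,
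\[
 \lambda\le\log r+\theta E[\log^+\|M_1\|_\infty].
\]
Letting $w\to\infty$, we see that no factor larger than $\theta$ is possible.

\medskip\noindent
{\it Example 2.} (The two rates can differ):
Let $\phi\ge1$ be nondecreasing, with $\phi(t)=t^{1/(\log\log t)^3}$ for large $t$. Let $\{g_n\}_{n\in\Z}$ be i.i.d.\ integers with $g_n\ge8$ and $P(g_n\ge\ell)=4(\log\ell)/\ell$ for $\ell\ge9$. Put $R_n=16^{g_n}$. Since $\sum_{\ell\ge9} P(g_1\ge\ell)/(\log\ell)^3<\infty$, we have $E[\log\phi(R_1)]<\infty$. So we can choose $C$ such that
\[
 p_n=1\wedge\frac C{\phi(R_n)}\quad\text{satisfies}\quad c:=E[\log(1/p_1)]<\tfrac12\log2.
\]
At step $n$, each site $x$ sends $16$ arrows to independent uniform points of $\{x+1,\ldots,x+R_n\}$. Each arrow is kept independently with probability $p_n$. Let $B_{n,x,y}$ be the number of kept arrows from $x$ to $y$. Then \eqref{gap} holds and
\[
 \sum_x\phi(|x|)P(B_{o,x}>0)\le16C<\infty.
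\]
We claim that $\theta>0$ and $\lambda_*<\lambda$.

Two walkers start from $o$, and at each step they independently choose one of the $16$ arrows, kept or not. Let $q_n$ be the probability, given $g=\{g_k\}$, that they are at the same site at time $n$. Call an integer interval $I=(s,t]$ \emph{narrow} if $\max_{k\in I}g_k<t-s$. After a meeting, the walkers either take the same arrow or move as independent walks until they meet again. So, given a meeting at time $s$, the probability that the next one is at time $t$ is at most
\[
 \tfrac1{16}1_{\{t=s+1\}}+\min_{k\in I}R_k^{-1}.
\]
This is at most $2\cdot16^{-(t-s)}$ unless $I$ is narrow. A given time lies in a narrow interval with probability at most $\sum_{\ell\ge9}\ell\cdot\ell^{-4}<1/4$. By the ergodic theorem, almost surely for large $n$, narrow intervals cover at most $n/4$ points of $[1,n]$. Summing over the sets of meeting times gives $q_n\le4^n16^{-3n/4}=2^{-n}$ for large $n$.

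Now $E[\sum_xM_{n,x}^2\mid g]\le16^{2n}q_n$. By the Borel--Cantelli lemma, almost surely,
\[
 \limsup_{n\to\infty}\frac1n\log\|M_n\|_\infty\le\log16-\tfrac12\log2.
\]
On the other hand, given $g$, the process $|M_n|/\prod_{k=1}^n(16p_k)$ is a martingale of mean one. Its second moment is the expected product of $p_k^{-1}$ over the steps $k\le n$ at which the walkers take the same arrow. Decomposing according to the last meeting time, we bound it by $\sum_{t\ge0}q_t\prod_{k=1}^tp_k^{-1}$. This sum is almost surely finite because $c<\log2$. So the martingale has a positive limit with positive probability. Hence $\theta>0$ and $\lambda=\log16-c>\lambda_*$.

\medskip\noindent
{\it Example 3.} (Small entries can destroy convergence):
For $j\in\N^*$, let $t_j=2^{4^j}$ and $r_j=t_j^2$. Choose a level $j$ with probability proportional to $1/t_j$, and put
\[
 B_{x,y}=\frac{u(x)}{2r_j}1_{\{0\le y-x<2r_j\}}.
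\]
Here $u$ equals $1$ and $e^{-r_j}$ on alternate intervals of length $r_j$, with a uniform shift modulo $2r_j$. Then $|M_n|$ is positive and nonincreasing. Let $n_j$ be the first step whose level is at least $j$. By the Borel--Cantelli lemma, almost surely for large $j$, this level is exactly $j$ and $t_j/j^2\le n_j\le j^2t_j$.

The support of $M_{n_j-1}$ lies in $[0,2r_{j-1}n_j]$, an interval of length $o(r_j)$. Given the levels, the events that $u_{n_j}=e^{-r_j}$ on this interval are independent for large $j$, and their probabilities tend to $1/2$. So $|M_{n_j}|\le e^{-r_j}$ infinitely often, and $\liminf_n\frac1n\log|M_n|=-\infty$.

Next consider a step $n$ of level $j$ with $n>n_j$. The last earlier step of level at least $j$ made the mass equidistributed modulo $2r_j$. The matrices since then commute with the shift by $r_j$. Hence exactly half of the mass of $M_{n-1}$ lies in $\{u_n=1\}$, and $|M_n|\ge|M_{n-1}|/2$. This covers all steps other than the $n_i$. It follows that $|M_{n_j-1}|\ge2^{-n_j}e^{-jr_{j-1}}$. Since $jr_{j-1}=o(n_j)$, we get $\limsup_n\frac1n\log|M_n|\ge-\log2$ almost surely.

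\end{document}
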